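\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
{\LARGE\bf Context Prediction and Search Time in Random Tries}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Level compression, with full or partial fillup, lowers the search time in a trie over $n$ strings from a biased memoryless source to order $\log\log n$. For worst-case keys of $\gamma\log n$ bits, $\gamma>1$, no data structure of linear size does better. We show that this barrier can be broken for \emph{every} stationary ergodic binary source. A single structure of size $O(n)$, which is told nothing about the source, has whp (with high probability) search time $O(\log\log n/\log\log\log n)$. The bound improves to $O(\log\log\log n)$ outside a set of $n$ of logarithmic density zero, and to $O(1)$ if the conditional entropies of the source converge at any polynomial rate. For Markov and hidden Markov sources, a second structure whp answers all queries in constant time. We also prove two lower bounds. If the entropy rate satisfies $0<h<1$, every level-compressed trie of nearly linear size has typical depth at least $(1-o(1))\log\log n/|\log(1-h)|$, whatever its compression rule. Finally, our bound $o(\log\log n)$ on the expected search time cannot be replaced by any rate valid for all ergodic sources, even in the cell-probe model.
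\end{abstract}

\section{Introduction}

A \emph{trie} stores a set of strings, called keys, by branching on one symbol at a time. Since it respects the lexicographic order, it can report the neighbors of a query string and the longest prefix that the query shares with a key. This is the operation behind IP address lookup. For $n$ keys from a source with entropy rate $h>0$, a typical search visits about $(\log n)/h$ nodes \cite{pittel}. Here the alphabet is binary and all logarithms have base~2.

The \emph{level-compressed trie} (LC trie) of Andersson and Nilsson \cite{an} shortens the search by merging the complete top levels of each subtree into one array. In the $\alpha$-LC trie, used for address lookup in \cite{nk}, a level is merged as soon as a fraction $\alpha$ of it is present. For uniform keys, and for keys with suitable densities, the depth of an LC trie is of order $\log^*n$ \cite{an,devroye}. Any bias changes this. For a memoryless source with probabilities $p\ne q$, Devroye and Szpankowski \cite{ds} and Janson and Szpankowski \cite{js} showed that the typical depth is asymptotic to
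\begin{equation}\label{eold}
\frac{\log\log n}{-\log(1-h/H)},
\end{equation}
with $H=\log(1/\min\{p,q\})$ for LC tries and $H=\log(1/\sqrt{pq})$ for $\alpha$-LC tries, $0<\alpha<1$. Thus partial fillup affects only the constant. The question that motivated it remains: can the search time for nonuniform random keys be made substantially smaller, in linear space?

The order $\log\log n$ also appears in the worst-case theory. For keys of $\gamma\log n$ bits it is achieved by the structures of van Emde Boas \cite{veb} and Willard \cite{willard}. P\u{a}tra\c{s}cu and Thorup \cite{pt06,pt07} proved it optimal for $\gamma>1$ and space $n\log^{O(1)}n$. Constant expected time in linear space is known for keys with a bounded or square-integrable density \cite{am,cylhh}, but the fair coin is the only ergodic source that has a density. For the wider class of smooth distributions, the known time in linear space is again $O(\log\log n)$ \cite{bks,cunat}. Belazzougui, Kaporis and Spirakis \cite{bks} reduce it to $O(\log\log\log n)$ with space $n^{1+1/\log\log n}$, and to $O(1)$ with space $n^{1+\eps}$.

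In this paper we show that stationarity and ergodicity alone give a smaller order in linear space. We construct a \emph{predictive trie} whose typical search time, for every such source, is
\begin{equation}\label{enew}
O\Bigl(\frac{\log\log n}{\log\log\log n}\Bigr)\ \text{ for all $n$},
\qquad
O(\log\log\log n)\ \text{ for almost all $n$}.
\end{equation}
No mixing or positivity condition is needed. Under a weak bound on the memory of the source, which holds in particular in the setting of \eqref{eold}, the time is constant. We also prove that no choice of compression rule brings an LC trie below order $\log\log n$ when $0<h<1$.

The difference between \eqref{eold} and \eqref{enew} comes from sharing. A node of an LC trie pays for its own array, so a node that holds few keys can look only a few levels ahead. For a stationary source, however, the subtrees below two nodes with a long common suffix have similar shapes. Such nodes can share one large table, which predicts how far the search will continue. A prediction is poor only when distant symbols carry information about the next one, and the total amount of that information is at most one bit.

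Section~\ref{Smain} states the results and Section~\ref{Sds} describes the structure. Section~\ref{Sexit} studies the source near the level where a search ends. The upper bounds are proved in Sections \ref{Sproof} and~\ref{Sfinite}, and the lower bounds in Section~\ref{Slower}.

\section{Main Results}\label{Smain}

A \emph{source} is a stationary sequence $(X_i)_{i\in\mathbb Z}$ of random bits. We write $X_a^b=X_a\cdots X_b$ and $P(u)=\P(X_1^{|u|}=u)$. The conditional entropies $h_k=H(X_1\mid X_{-k+1}^0)$ decrease to the entropy rate $h$.

Fix $\gamma>1$ and let $w=\lceil\gamma\log n\rceil$. The keys are $n$ independent copies of $X_1^w$. To \emph{search} for $x\in\{0,1\}^w$ is to find its rank, that is, the number of keys smaller than $x$. The rank gives the predecessor, the successor and the longest matching prefix in constant extra time. Time and space are measured on the usual word RAM with $w$-bit words, on which a step in an LC trie takes constant time.

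Let $T_n$ be the search time for a random query distributed as $X_1^w$. The query may depend on the keys in any way; it may be a fresh string or a randomly chosen key. In these two cases, if $h>1/\gamma$, then whp no other key agrees with the query in all $w$ symbols, so our bounds on typical time also apply to infinite strings. As usual, whp means with probability $1-o(1)$ as $n\to\infty$.

\begin{theorem}\label{T1}
On every input, the predictive trie occupies $O(n)$ words, is built in expected time $O(n)$, and answers each query correctly in time $O(\log\log n)$. There is a constant $C$, depending only on $\gamma$, such that for every ergodic source, whp
\begin{equation}\label{eT1}
T_n\le C\Bigl(1+\frac{\log\log n}{\log\log\log n+\log(1/\eta_n)}\Bigr),
\qquad\text{where }\eta_n=h_{\lfloor(\log n)/5\rfloor}-h .
\end{equation}
\end{theorem}

The fraction is read as $0$ when $\eta_n=0$. Since $\eta_n\le1$, and $T_n=O(\log\log n)$ always, we obtain the following.

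\begin{corollary}\label{C2}
For every ergodic source, whp $T_n=O(\log\log n/\log\log\log n)$, and
\[
\E T_n=o(\log\log n).
\]
If moreover $h_k-h=O(k^{-\beta})$ for some $0<\beta\le1$, then whp $T_n=O(1/\beta)$.
\end{corollary}

The last condition holds with $\beta=1$ whenever the mutual information $\sum_{k\ge0}(h_k-h)$ between past and future is finite. This covers Markov sources of any order and finite-state hidden Markov sources. The condition also allows long memory, with mutual information of order $k^{1-\beta}$ between adjacent blocks of length $k$.

Without any condition, a much better bound than the first one in Corollary~\ref{C2} holds for most $n$. A set $\cN$ of integers has \emph{logarithmic density one} if $\sum_{n\le M,\,n\notin\cN}1/n=o(\log M)$.

\begin{theorem}\label{T3}
For every ergodic source there is a set $\cN$ of logarithmic density one such that the predictive trie satisfies
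\[
T_n\le C\log\log\log n
\]
whp as $n\to\infty$ in $\cN$. The constant $C$ depends only on $\gamma$.
\end{theorem}

For the classical sources one can control all queries at once. Suppose that for some $A$,
\begin{equation}\label{esub}
P(uv)\le A\,P(u)P(v)\qquad\text{for all strings }u,v .
\end{equation}
Every finite-state hidden Markov source satisfies \eqref{esub}, with $1/A$ the smallest positive stationary probability of a state.

\begin{theorem}\label{T4}
There is a search structure of size $O(n)$, not depending on the source, with the following property. If \eqref{esub} holds, then with probability $1-2^{-\Omega(\log^2n)}$ it answers every query in time $O(1)$.
\end{theorem}

This result is more elementary than Theorems \ref{T1} and~\ref{T3}. It applies an arithmetic code estimated from the keys. The idea of recoding keys to balance a trie is not new; see Reznik and Szpankowski \cite{rs} and, for order-preserving codes, \cite{hope}.

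We turn to lower bounds. In a \emph{multibit trie} over infinite keys, each internal node $u$ has a stride $\sigma(u)\ge1$ and an array of the $2^{\sigma(u)}$ children $uy$, $|y|=\sigma(u)$. A node is internal when at least two keys begin with it. The size of the trie is $\sum_u2^{\sigma(u)}$, and the strides may depend on the whole set of keys. Let $D_n$ be the depth of a randomly chosen key.

\begin{theorem}\label{T5}
Consider an ergodic source with $0<h<1$, and fix $K$ and $\eps>0$. For any multibit tries of size at most $n\log^Kn$, whp
\[
D_n\ge(1-\eps)\,\frac{\log\log n}{-\log(1-h)} .
\]
The same holds for LC and $\alpha$-LC tries, without a size condition.
\end{theorem}

Our last theorem shows that the bound on $\E T_n$ in Corollary~\ref{C2} is best possible. It holds in the cell-probe model, which charges only for memory accesses, and is deduced from the lower bound of \cite{pt07}.

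\begin{theorem}\label{T6}
Fix $K$, $0<\eps<1$ and a positive sequence $a_n=o(\log\log n)$. Consider any correct, possibly randomized, search structure with at most $n\log^Kn$ cells of $w$ bits. There is an ergodic source with $h\ge1-\eps$ for which the expected number of cells read by an independent random query exceeds $a_n$ for infinitely many $n$.
\end{theorem}

The cost in Theorem~\ref{T6} comes from rare queries. We do not know whether the bounds \eqref{enew} on the typical time are optimal. All our results are asymptotic, and the constants below are chosen to simplify the proofs rather than for practical use.

\section{The Predictive Trie}\label{Sds}

We assume from now on that $n$ is large. Let $\dmin$ be the least power of two that is at least $128\gamma\log w$, so that $2^{\dmin}\le w^{256\gamma}$. Put
\begin{equation}\label{epar}
\lambda=\lfloor\log n-(256\gamma+6)\log w\rfloor,\qquad
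m=n2^{1-\lambda}=\Theta(w^{256\gamma+6}).
\end{equation}
A \emph{scale} is a power of two $\delta$ with $\dmin\le\delta\le\lambda/256$. There are at most $\log w$ scales.

Let $N(u)$ be the number of keys that begin with $u$; thus $N(u)=0$ if $|u|>w$. Call $u$ \emph{heavy} if $N(u)\ge m$, and \emph{light} otherwise. A light string is \emph{minimal} if all its proper prefixes are heavy. For a scale $\delta$, call $u$ \emph{$\delta$-frequent} if $N(u)\ge m2^\delta$. The empty string is $\delta$-frequent at every scale.

We use two standard tools. A static dictionary supports lookups in constant time, takes linear space, and is built in linear expected time \cite{fks}. A fusion tree on $M$ words takes space $O(M)$ and supports rank queries and insertions in time $O(1+\log M/\log w)$ \cite{fw,pt14}. Repeated keys are stored once, with a cumulative count. The predictive trie consists of the sorted keys and four further parts.

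\begin{enumerate}
\item[(i)] A dictionary of all heavy and all minimal light strings $u$. It records $N(u)$ and the number of keys that precede all extensions of $u$.
\item[(ii)] For each minimal light string, a fusion tree on the fewer than $m$ keys beginning with it.
\item[(iii)] For each heavy $u$, a table indexed by $y\in\{0,1\}^{\dmin}$ that points to the minimal light prefix of $uy$, if there is one.
\item[(iv)] For each scale $\delta$ and each $\delta$-frequent $v$, the \emph{prediction table}
\[
J_\delta(v,y,s)=\max\{0\le j\le\delta:\ N(vy_1^j)\ge2^{-s}N(v)\},
\qquad y\in\{0,1\}^\delta,\ s\in\{0,\dots,w\}.
\]
Every heavy $u$ has, for each scale $\delta$, a link to the table of its longest $\delta$-frequent \emph{suffix}.
\end{enumerate}

There are at most $(w+1)n/m$ heavy strings and at most $(w+1)n/(m2^\delta)$ strings that are $\delta$-frequent. Hence (i), (iii) and (iv) have $O(n/w^5)$ entries in all. The keys can be radix sorted in time $O(n)$. Each entry is then found in time $O(w^2)$ by binary searches, working from the root down. Part (ii) takes $O(n)$ space and time, because $m=w^{O(1)}$.

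To search for $x$, we first look it up in (i). If $x$ is heavy, this gives its rank. Otherwise let $t<w$ be the length of its longest heavy prefix; we call $t$ the \emph{exit level}. For any $j$, one lookup decides whether $j\le t$. We maintain a window $[b,b+\delta)$ containing $t$, whose length $\delta$ is a power of two. Start with $b=0$ and $w\le\delta<2w$, and bisect $O(1)$ times until $\delta$ is the largest scale. Set $r=r_0$, the least power of two that is at least $\log w$. While $\delta>\dmin$, perform the following \emph{round}.

\begin{enumerate}
\item Let $u=x_1^b$, and let $v$ be its longest $\delta$-frequent suffix. Let $y=x_{b+1}^{b+\delta}$, padded with zeros if necessary, and $s=\lfloor\log(N(u)/m)\rfloor$. Compute the prediction
\[
\hat t=\min\{w,\ b+J_\delta(v,y,s)\}.
\]
\item Put $\delta'=\max\{\delta2^{-r},\dmin\}$ and $b'=\max\{0,\hat t-\delta'/2\}$. Test whether $t\in[b',b'+\delta')$.
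\item If so, the round \emph{succeeds}: adopt this window and double $r$. If not, the round \emph{fails}: bisect the old window and replace $r$ by $\max\{1,r/2\}$.
\end{enumerate}

Once $\delta=\dmin$, parts (iii), (ii) and (i) give the rank in constant time. Each round takes constant time and at least halves $\delta$. Thus each scale is visited at most once, and the first sentence of Theorem~\ref{T1} is proved. It remains to count the rounds for a random query.

Bisection on prefix lengths is the method of \cite{veb,willard}. Predicting a position and then correcting it is the principle of learned indexes \cite{kraska}, and falling back on a shorter, more frequent context is familiar from data compression \cite{rissanen}. Here the shorter context serves to make the tables fit in linear space.

\section{The Source Seen from the Exit Level}\label{Sexit}

We prepare the analysis with four lemmas. In the proofs of Theorems \ref{T1} and~\ref{T3}, the keys enter only through the first one, and all other events concern the query alone. This is why the query may depend on the keys.

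\begin{lemma}\label{Lcount}
With probability $1-2^{-\Omega(w^2)}$, every $u$ with $|u|\le w$ and $\max\{N(u),nP(u)\}>2w^2$ satisfies
\[
\tfrac12nP(u)\le N(u)\le2nP(u).
\]
\end{lemma}

\begin{proof}
The variable $N(u)$ is binomial with mean $nP(u)$. If the mean is at least $w^2$, the displayed bounds fail with probability at most $2e^{-w^2/8}$, by Chernoff's inequality. If it is smaller, then $\P(N(u)>2w^2)\le e^{-w^2/3}$. There are fewer than $2^{w+1}$ strings $u$.
\end{proof}

In the rest of this section the source is ergodic and $h>0$. We regard the query as the part $X_1^w$ of a two-sided sequence $X$, and let $\theta$ be the shift, $(\theta X)_i=X_{i+1}$. Define
\[
I(a,b)=-\log P(X_{a+1}^b),\qquad
\ell(a,i)=I(a,i)-I(a,i-1),\qquad
F_i=\sup_{a<i}\ell(a,i),
\]
with $I(a,a)=0$. The information $I(a,b)$ can only grow when the interval $(a,b]$ is extended at either end. The quantity $\ell(a,i)$ is the information in $X_i$ given the context $X_{a+1}^{i-1}$. We have Chung's inequality \cite{chung}
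\begin{equation}\label{echung}
\P(F_i>z)\le2^{1-z}.
\end{equation}
To see it, stop at the shortest context under which a given symbol has conditional probability less than $2^{-z}$, and sum over the two symbols.

The next lemma is a form of the Shannon--McMillan--Breiman theorem that is uniform over contexts. Its proof is that of Breiman \cite{breiman}.

\begin{lemma}\label{Lsmb}
For every $\eps>0$ there is an almost surely finite $R_\eps(X)$ such that, for all integers $D\ge R_\eps(X)$, each of the following lies within $\eps D$ of $hD$:
\begin{gather*}
I(a,0)-I(a,-D)\quad\text{and}\quad I(a,1)-I(a,-D)\qquad(a\le-D),\\
I(a,D)-I(a,1)\quad(a\le0),\qquad\qquad I(0,b)-I(D,b)\quad(b\ge D).
\end{gather*}
\end{lemma}

\begin{proof}
Let $f_i^-$ and $f_i^+$ be the infimum and supremum of $\ell(a,i)$ over contexts of length at least $k$. By martingale convergence, $\ell(a,i)$ converges as $a\to-\infty$ to a variable with mean $h$. It is dominated by the integrable variable $F_i$. We may therefore fix $k$ so that both $\E f_i^\pm$ are within $\eps/2$ of $h$.

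Each of the first three differences is a sum of $\ell(a,i)$ over $D+O(1)$ consecutive indices next to the origin, and the range of summation does not depend on $a$. All terms but the first $k$ lie in $[f_i^-,f_i^+]$. The first $k$ differ from $f_i^\pm$ by at most $\max_{|i|\le D}F_i$, which is $o(D)$ almost surely. The ergodic theorem for $f_i^\pm$ gives the claim. The fourth difference is the first one for the time-reversed source, which is ergodic and has the same entropy rate.
\end{proof}

We shall compare the exit level $t$ with its idealized version
\[
\tau=\max\{b\ge0:\ I(0,b)\le\lambda\}.
\]
The sequence seen from $\tau$ is in general not stationary. Nevertheless, events that are rare for $X$ remain rare for $\theta^\tau X$. We prove this by a mass transport argument.

\begin{lemma}\label{Lcont}
If $\cB_n$ are measurable sets of sequences with $\P(X\in\cB_n)\to0$, then $\P(\theta^\tau X\in\cB_n)\to0$.
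\end{lemma}

\begin{proof}
Fix $M$ and write $R=R_{h/2}$. Call $a\le0$ a \emph{start} if $R(\theta^aX)\le M$ and $I(a,0)\le\lambda<I(a,1)$. Splitting according to the value $j$ of $\tau$, and shifting by $-j$, we get
\[
\P\bigl(R(X)\le M,\ \theta^\tau X\in\cB_n\bigr)
=\sum_{j\ge0}\P(-j\text{ is a start},\ X\in\cB_n).
\]
Suppose that $a<a'$ are starts with $a'-a\ge M$. By the last estimate of Lemma~\ref{Lsmb},
\[
\lambda\ge I(a,0)\ge I(a',0)+\tfrac h2(a'-a)>\lambda-F_1+\tfrac h2(a'-a).
\]
Thus $a'-a<2F_1/h$, and there are at most $1+M+2F_1/h$ starts. Consequently
\[
\P(\theta^\tau X\in\cB_n)\le\P(R(X)>M)+\E\bigl[(1+M+2F_1/h)\mathbf 1\{X\in\cB_n\}\bigr].
\]
Since $F_1$ is integrable, the result follows on letting $n\to\infty$ and then $M\to\infty$.
\end{proof}

In particular, for fixed $0<\eps\le h/2$, whp $R_\eps(\theta^\tau X)\le\log w$. On this event, all integers $D\ge\log w$ satisfy
\begin{align}
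\lambda-(h+\eps)D<I(0,\tau-D)&\le\lambda-(h-\eps)D &&(D\le\tau),\label{ebefore}\\
I(a,\tau+D)-I(a,\tau+1)&\ge(h-\eps)D &&(a\le\tau).\label{eafter}
\end{align}
On the same event $\tau>\lambda/2$, because $\lambda<I(\tau-D,\tau+1)\le2D$ for $D=\max\{\tau,\lceil\log w\rceil\}$.

Finally we measure the effect of shortening a context. For $0\le\mu<\nu$ let
\[
V_i(\mu,\nu)=\sup\bigl\{|\ell(a,i)-\ell(a',i)|:\ I(a,i-1),\,I(a',i-1)\in(\mu,\nu]\bigr\},
\]
where $a,a'<i$ and $\sup\emptyset=0$. This is a stationary sequence in $i$.

\begin{lemma}\label{Losc}
There is a nonincreasing function $\psi\ge0$, depending only on the source, such that
\begin{align}
\E V_i(\mu,\nu)&\le C_0\bigl(\psi(\mu)-\psi(\nu)\bigr)^{1/4},\label{eosc}\\
\psi(\mu)&\le h_k-h+2^{k-\mu}\qquad\text{for every }k\ge0,\label{epsi}
\end{align}
with an absolute constant $C_0$. In particular, $\psi(\mu)\to0$ as $\mu\to\infty$.
\end{lemma}

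\begin{proof}
The variables $\pi_k=\P(X_1=1\mid X_{-k+1}^0)$ form a bounded martingale, with limit $\pi_\infty$. For its filtration, $S_\mu=\min\{k:I(-k,0)>\mu\}$ is a stopping time. Put $\psi(\mu)=\E(\pi_\infty-\pi_{S_\mu})^2$. By orthogonality of martingale increments,
\[
\psi(\mu)-\psi(\nu)=\E(\pi_{S_\nu}-\pi_{S_\mu})^2 .
\]
Let $U$ be the maximum of $|\pi_k-\pi_{k'}|$ over $S_\mu\le k,k'\le S_\nu$. Doob's inequality gives $\E U^2\le16(\psi(\mu)-\psi(\nu))$.

The contexts that occur in $V=V_1(\mu,\nu)$ have lengths in $[S_\mu,S_\nu)$, and each gives the actual symbol $X_1$ probability at least $2^{-F_1}$. Hence $V\le2U2^{F_1}$ by the mean value theorem. Also $V\le F_1$, so $V\le(2UF_12^{F_1})^{1/2}$. By H\"older's inequality,
\[
\E V\le\sqrt2\,(\E U^2)^{1/4}\bigl(\E(F_12^{F_1})^{2/3}\bigr)^{3/4}.
\]
The last factor is bounded by an absolute constant, by \eqref{echung}. This proves \eqref{eosc}.

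Next, $\P(S_\mu\le k)=\P(I(-k,0)>\mu)\le2^{k-\mu}$. Therefore
\[
\psi(\mu)\le2^{k-\mu}+\E(\pi_\infty-\pi_{\max(S_\mu,k)})^2
\le2^{k-\mu}+\E(\pi_\infty-\pi_k)^2 .
\]
The mean relative entropy of $\pi_\infty$ with respect to $\pi_k$ is $h_k-h$, so Pinsker's inequality yields \eqref{epsi}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}\label{Sproof}

We begin with a heuristic account. In a round at scale $\delta$, both the true context and the shortened one carry between $\lambda-O(\delta)$ and $\lambda$ bits of information. If the conditional entropy of a symbol falls by $g$ over this range, the prediction should be off by about $g\delta$ levels. The total fall over all ranges is at most 1. For a fixed $\lambda$, the worst case is that $T$ rounds share it equally; then $T^T\approx\lambda$, which is the first bound in \eqref{enew}. For most $\lambda$, however, $g=O(\delta/\lambda)$. Each round then squares $\delta/\lambda$, and $\log\log\lambda$ rounds suffice.

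We now give the proof. If $h<1/\gamma$, the Shannon--McMillan--Breiman theorem shows that whp $I(0,w)\le\lambda-2$. By Lemma~\ref{Lcount} the query is then whp heavy, and $T_n=O(1)$. So assume $h\ge1/\gamma$, and put $\kappa=1/(2\gamma)$ and $c=\kappa^2/32$. For a scale $\delta$ and a real $\rho\ge1$, let $\cB(\delta,\rho)$ be the set of sequences for which
\[
\sum_{-2\delta<i\le0}V_i\bigl(\lambda-2\delta,\ \lambda-c\delta2^{-\rho}\bigr)>\frac{\kappa\delta2^{-\rho}}{16}.
\]
By \eqref{eosc} and Markov's inequality,
\begin{equation}\label{ebad}
\P\bigl(X\in\cB(\delta,\rho)\bigr)=O\Bigl(2^\rho\bigl(\psi(\lambda-2\delta)-\psi(\lambda-c\delta2^{-\rho})\bigr)^{1/4}\Bigr).
\end{equation}
The following lemma describes a single round.

\begin{lemma}\label{Lround}
Whp the following holds for all scales $\delta$ and all $\rho\ge1$ simultaneously. If $\theta^\tau X\notin\cB(\delta,\rho)$, then a round performed at scale $\delta$ with $r\le\rho$ succeeds.
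\end{lemma}

We deduce the two theorems first, and prove the lemma at the end of the section.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\eta=\max\{\eta_n,1/w\}$ and define $\rho$ by $2^{8\rho}=(\log w)/\eta$. Then $\rho\to\infty$ and $\rho\le\log w\le r_0$. It suffices to show that whp there are $O((\log w)/\rho)$ rounds.

By \eqref{epsi} with $k=\lfloor(\log n)/5\rfloor$, we have $\psi(\lambda/2)\le2\eta$. The intervals $(\lambda-2\delta,\lambda-c\delta2^{-\rho}]$ lie in $(\lambda/2,\lambda]$ and can be split into $O(\rho)$ families of disjoint intervals. Hence the decrements of $\psi$ in \eqref{ebad} sum to $O(\rho\eta)$ over all scales. By H\"older's inequality, the expected number of scales with $X\in\cB(\delta,\rho)$ is
\[
O\bigl(2^\rho(\log w)^{3/4}(\rho\eta)^{1/4}\bigr)
=O\bigl(\rho^{1/4}2^{-\rho}\log w\bigr)=o\bigl((\log w)/\rho\bigr).
\]
Thus whp there are at most $(\log w)/\rho$ such scales, and by Lemma~\ref{Lcont} the same is true for $\theta^\tau X$. We now count four kinds of rounds.

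\begin{itemize}
\item Failures with $r\le\rho$. By Lemma~\ref{Lround} there are whp at most $(\log w)/\rho$, since no scale is visited twice.
\item Successes with $r\le\rho/2$. The parameter starts at $r_0\ge\rho$, so each such step from $r$ to $2r$ can be matched with a distinct earlier step from $2r$ to $r$. The latter is a failure of the first kind.
\item Successes with $r>\rho/2$. Each one, except possibly the last, lowers $\log\delta$ by $r$. There are at most $1+2(\log w)/\rho$.
\item Failures with $r>\rho$. Each halves $r$. By the same matching, they outnumber the successes by at most the number of powers of two in $(\rho,r_0]$, which is at most $1+\log(r_0/\rho)$.
\end{itemize}
The total is $O((\log w)/\rho)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
This time let $\rho_\delta=\frac18\log(\lambda/\delta)\ge1$. By \eqref{ebad}, the probability that $X\in\cB(\delta,\rho_\delta)$ for some scale is $O(\Psi(\lambda))$, where
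\[
\Psi(\lambda)=\sum_{\delta}(\lambda/\delta)^{1/8}\bigl(\psi(\lambda-2\delta)-\psi(\lambda)\bigr)^{1/4}
\]
and $\delta$ runs over the powers of two in $[1,\lambda/256]$. For $\delta\le L/128$, telescoping over the integers $L\le\lambda<2L$ gives
\[
\sum_{L\le\lambda<2L}\bigl(\psi(\lambda-2\delta)-\psi(\lambda)\bigr)\le2\delta\,\psi(L/2).
\]
By Jensen's inequality,
\[
\frac1L\sum_{L\le\lambda<2L}\Psi(\lambda)
\le\sum_{\delta\le L/128}\Bigl(\frac{2L}\delta\Bigr)^{1/8}\Bigl(\frac{2\delta\,\psi(L/2)}L\Bigr)^{1/4}
=O\bigl(\psi(L/2)^{1/4}\bigr)\to0 .
\]
It follows that $\Psi\to0$ along a set $\Lambda$ of integers of density one. Let $\cN=\{n:\lambda(n)\in\Lambda\}$. By \eqref{epar}, the value of $\lambda$ determines $\log n$ up to $O(1)$, so the $n$ with a given $\lambda$ contribute $O(1)$ to $\sum1/n$. As $\lambda\le\log n$, the set $\cN$ has logarithmic density one.

Let $n\to\infty$ in $\cN$, and write $z=\log(\lambda/\delta)$, so that $8\le z\le\log w$. By Lemmas \ref{Lcont} and~\ref{Lround}, whp every round with $r\le z/8$ succeeds. We claim that then $r\ge z/32$ throughout the search. This holds at the start. In a failure $r>z/8\ge1$, and the new values satisfy $r'=r/2>z/16$ and $z'=z+1\le2z$. In a success $z'\le z+r\le33r\le32r'$. This proves the claim.

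Every success, except possibly the last, therefore multiplies $z$ by at least $33/32$. So there are $O(\log\log w)$ successes. Every failure halves $r$, so the failures outnumber the successes by at most $\log r_0=O(\log\log w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lround}]
We work on the intersection of three events, each of which holds whp. The first is that of Lemma~\ref{Lcount}. The second is that $\tau>\lambda/2$ and that \eqref{ebefore} and \eqref{eafter} hold with $\eps=h/2$; note that $h-\eps\ge\kappa$ and $h+\eps\le2$. The third is
\begin{equation}\label{eone}
I(a-1,b)-I(a,b)\le3\log w\qquad(1\le a\le b\le w),
\end{equation}
which fails with probability at most $2/w$, by \eqref{echung} for the reversed source. If any round is performed, the query is light, so we assume this too.

Recall that $nP(X_1^j)=\frac m2\,2^{\lambda-I(0,j)}$. For $j\le w$, the prefix $X_1^j$ is thus heavy if $I(0,j)\le\lambda-2$, and light if $I(0,j)>\lambda$. With \eqref{ebefore} this gives
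\begin{equation}\label{ettau}
\tau-\lceil\log w\rceil\le t\le\tau .
\end{equation}
Consider a round with $r\le\rho$, so that $\delta'\ge\delta2^{-\rho}$. Its window contains $t$, whence $\tau-2\delta<b\le\tau$. Write $u=X_1^b$ and $v=X_{a+1}^b$, and define the predicted information
\[
I^*(j)=I(0,b)+I(a,j)-I(a,b),\qquad j\ge b .
\]

We first relate $I^*$ to the table. Let $Q=2^{-s}N(v)$ be the threshold used in $J_\delta$. Since $P(v)\ge P(u)$, Lemma~\ref{Lcount} gives $N(v)\ge N(u)/4$, and so $Q\ge m/4>2w^2$. It also gives $\lambda-I(0,b)-3<s\le\lambda-I(0,b)$. Hence
\[
\lambda-I^*(j)-4\le\log\frac{nP(X_{a+1}^j)}Q\le\lambda-I^*(j)+1 .
\]
Applying Lemma~\ref{Lcount} once more, we find for $b\le j\le w$ that
\begin{equation}\label{etable}
I^*(j)\le\lambda-5\quad\Longrightarrow\quad N(X_{a+1}^j)\ge Q\quad\Longrightarrow\quad I^*(j)\le\lambda+2 .
\end{equation}

Next we compare $I^*$ with the true information. Put $d=\lfloor\kappa\delta'/16\rfloor$. Since $\kappa\delta'/16\ge4\log w$, we have $d\ge\log w$ and $\kappa d\ge c\delta'$. We claim that
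\begin{equation}\label{eerr}
|I^*(j)-I(0,j)|\le\kappa\delta'/16\qquad\text{for }b\le j\le j_0:=\max\{b,\tau-d\}.
\end{equation}
This is trivial if $a=0$ or $j=b$. If $a\ge1$, the longer suffix $X_a^b$ is not $\delta$-frequent, so $I(a-1,b)>\lambda-\delta-2$. By \eqref{eone}, $I(a,b)>\lambda-2\delta$. For $b<i\le\tau-d$ we therefore have, using \eqref{ebefore},
\[
\lambda-2\delta<I(a,i-1)\le I(0,i-1)\le\lambda-\kappa d\le\lambda-c\delta2^{-\rho}.
\]
Thus $|\ell(a,i)-\ell(0,i)|\le V_i(\lambda-2\delta,\lambda-c\delta2^{-\rho})$. These indices $i$ lie in $(\tau-2\delta,\tau]$. Summing over $b<i\le j$ and using $\theta^\tau X\notin\cB(\delta,\rho)$ proves \eqref{eerr}.

Finally let $j_\pm=\tau\pm\delta'/4$. If $j_-\le b$, then $\hat t\ge j_-$ trivially. Otherwise \eqref{ebefore} and \eqref{eerr} give
\[
I^*(j_-)\le\lambda-\kappa\delta'/4+\kappa\delta'/16\le\lambda-5 .
\]
By \eqref{ettau}, $j_-\le t<\min\{w,b+\delta\}$, so \eqref{etable} again yields $\hat t\ge j_-$. In the other direction, $\tau-d\le j_0\le\tau$, and \eqref{ebefore}, \eqref{eafter} and \eqref{eerr} give
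\[
I^*(j_+)\ge I^*(j_0)+I(a,j_+)-I(a,\tau+1)
>\lambda-2d-\frac{\kappa\delta'}{16}+\frac{\kappa\delta'}4
\ge\lambda+\frac{\kappa\delta'}{16}>\lambda+2 .
\]
So $\hat t<j_+$: this follows from \eqref{etable} if $j_+\le\min\{w,b+\delta\}$, and is trivial otherwise. We conclude that $|\hat t-\tau|\le\delta'/4$. By \eqref{ettau}, $|\hat t-t|<\delta'/2$, and the round succeeds.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{Sfinite}

Cut the $w$ positions into $k=O(\gamma)$ consecutive blocks of length at most $\frac12\log n$, and write $x=x^{(1)}\cdots x^{(k)}$ accordingly. For a string $y$ of one of these lengths, and for $x\in\{0,1\}^w$, put
\[
\hat P(y)=\frac{N(y)+w^2}{n+2^{|y|}w^2},\qquad
\hat P(x)=\prod_{i=1}^k\hat P(x^{(i)}).
\]
This defines a probability distribution on $\{0,1\}^w$, with distribution function
\[
G(x)=\sum_{z<x}\hat P(z)
=\sum_{i=1}^k\hat P(x^{(1)})\cdots\hat P(x^{(i-1)})\sum_{y<x^{(i)}}\hat P(y),
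\]
where $y$ has the same length as $x^{(i)}$. With tables of size $O(\sqrt n)$, we can compute $G(x)$ exactly by $O(1)$ operations on integers of $O(w)$ bits. Assign $x$ to bucket $\lfloor nG(x)\rfloor$. The buckets are intervals. Each of them stores the number of keys in earlier buckets and a fusion tree on its own keys. The total size is $O(n)$.

On the event of Lemma~\ref{Lcount}, $nP(y)\le2(N(y)+w^2)$, and so $P(y)\le4\hat P(y)$ for every block $y$. By \eqref{esub}, $P(x)\le(4A)^k\hat P(x)$ for all $x$. If $[x',x'']$ is a bucket, then $G(x'')-G(x')<1/n$. Hence the interval $[x',x'')$ has $P$-measure at most $(4A)^k/n$.

A fixed interval of such measure receives more than $w^2$ keys with probability at most $2^{-w^2}$, by Chernoff's inequality, and there are at most $4^w$ intervals. So with probability $1-2^{-\Omega(w^2)}$, every bucket holds at most $w^2+1$ distinct keys. All the fusion trees then answer in constant time. \qed

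\section{Proof of Theorems \ref{T5} and \ref{T6}}\label{Slower}

\begin{proof}[Proof of Theorem~\ref{T5}]
Take $\gamma=2/h$, and let $X$ be the chosen key, extended to a two-sided sequence. Whp $\lambda/2<\tau<w$. Call an internal node $u$ \emph{wasteful} if $2^{\sigma(u)}>N(u)w^{K+1}$. By the size condition, the sum of $N(u)$ over wasteful nodes is at most $n/w$. So whp the path to $X$ contains no wasteful node. LC and $\alpha$-LC tries have no wasteful nodes at all, since their fillup rules give $2^{\sigma(u)}=O(N(u))$.

Fix a small $\xi>0$, and use \eqref{ebefore} with $\xi$ in place of $\eps$. Let $u$ be a node on the path with $|u|=\tau-D$ and $D\ge\log^2w$. By Lemma~\ref{Lcount}, whp every such node satisfies
\[
m\le N(u)\le m2^{(h+\xi)D}.
\]
Thus $u$ is internal, and $\sigma(u)\le(h+\xi)D+O(\log w)\le(h+2\xi)D$. The next node on the path is therefore at least $(1-h-2\xi)D$ levels short of $\tau$. At the root $D=\tau>\lambda/2$, and hence
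\[
D_n\ge\frac{\log(\lambda/2)-2\log\log w}{-\log(1-h-2\xi)} .
\]
The numerator is $(1-o(1))\log\log n$, and $\xi$ is arbitrary.
\end{proof}

For Theorem~\ref{T6} we need the \emph{colored predecessor problem}. One stores a set $Y$ of $2^k$ strings of length $k'=\lceil(1+\zeta)k\rceil$, each colored red or blue. A query $q$ asks for the color of the largest $y\in Y$ with $y\le q$, with a default answer if there is none. We use the following case of the trade-off of P\u{a}tra\c{s}cu and Thorup, proved in \cite{pt06} for deterministic and in \cite{pt07} for randomized queries.

\begin{quote}
\emph{Fix $\zeta>0$ and $K'$. Any scheme for this problem with at most $2^kk^{K'}$ cells of $O(k)$ bits, and with error probability at most $1/3$ on every query, makes $\Omega(\log k)$ probes in the worst case.}
\end{quote}

It follows that for some $c_1>0$ and all large $k$ there is a \emph{hard distribution} of pairs $(Y,q)$: under it, every deterministic scheme of this size with at most $c_1\log k$ probes errs with probability at least $1/4$. Indeed, otherwise the minimax theorem gives a mixture of such schemes with error less than $1/4$ on every pair. There are $2^{O(k2^k)}$ pairs, so sampling as in \cite{newman} gives a fixed list of $2^{O(k)}$ schemes of which at most a fraction $0.3$ err on any pair. For a given $Y$, sampling again gives $O(k)$ members of the list of which at most a third err on any $q$. Store these, with their positions in the list, and let the query use a random one. For small $c_1$ this contradicts the quoted bound with $K'+2$ in place of $K'$.

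\begin{proof}[Proof of Theorem~\ref{T6}]
Let $\zeta=(\gamma-1)/3$, $K'=K+7$, $\eps_0=1-\eps$ and $\eps_i=\eps2^{-i}$ for $i\ge1$. Choose increasing integers $k_i\ge1/\eps_i$ so large that $n_i=2^{k_i}k_i^5$ satisfies $a_{n_i}=o(\eps_i\log k_i)$. Put $w_i=\lceil\gamma\log n_i\rceil$ and $g_i=\lfloor\zeta k_i\rfloor$. We may assume $g_i+k_i'+2\le w_i$. For each $i\ge1$, independently, draw a colored set $Y_i$ from the hard distribution for $k_i$, and let $\nu_i$ be the conditional law of the query given $Y_i$.

Given these sets, we concatenate independent blocks. A block of type $0$ is one fair bit. A block of type $i\ge1$ is
\[
0^{g_i}\,1\,y\,0\,0^{w_i}\qquad\text{or}\qquad0^{g_i}\,1\,q\,1\,0^{w_i},
\]
each with probability $1/2$, where $y$ is uniform on $Y_i$ and $q$ has law $\nu_i$. Let $L_i$ be the length of a block of type $i$; thus $L_i=\Theta(k_i)$ for $i\ge1$. We give type $i$ probability proportional to $\eps_i/L_i$.

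The mean block length is finite. Hence the concatenation has a stationary version, in which position $1$ falls on any specified place in a block of type $i$ with probability $\eps_i/L_i$. This source is a factor of a tower over an i.i.d.\ sequence, so it is ergodic. Given the types and boundaries of the blocks, a fraction $1-\eps$ of the symbols are independent fair bits. Thus $h\ge1-\eps$.

Let $n=n_i$. For $1\le j\le g_i$ and $y\in Y_i$, a key equals the \emph{marker} $0^j1y00\cdots0$ with probability at least $\eps_i2^{-k_i}/(2L_i)=\Omega(k_i^3/n)$. So with probability $1-o(1)$ as $i\to\infty$, all markers are keys. Also, with probability $\eps_ig_i/(2L_i)=\Omega(\eps_i)$ the query starts in the initial zeros of a block of type $i$ of the second form. We then call it \emph{special}. A special query is $0^j1q10\cdots0$, with $j$ uniform and $q$ of law $\nu_i$. Let $\varphi_i$ be the probability, given $Y_1,Y_2,\dots$, that a special query reads more than $c_1\log k_i-1$ cells.

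We now solve the colored predecessor problem for $Y_i$. Choose $j$ and the other sets at random, generate the keys, and build the search structure. The marker $0^j1y00\cdots0$ is smaller than $x=0^j1q10\cdots0$ exactly when $y\le q$. So if all markers are keys, the rank of $x$ determines the answer to $q$, and we store these answers in a table of $n+1$ cells. To answer $q$, search for $x$, giving up rather than exceeding $c_1\log k_i-1$ probes, and then read the table.

This scheme has at most $2^{k_i}k_i^{K'}$ cells and errs with probability at most $\E\varphi_i+o(1)$. Its random choices can be fixed without increasing the error. Therefore $\E\varphi_i\ge1/4-o(1)$. Since $0\le\varphi_i\le1$, Fatou's lemma gives $\E\limsup_i\varphi_i\ge1/4$. We may thus fix $Y_1,Y_2,\dots$ so that $\varphi_i\ge1/5$ for infinitely many $i$. For these $i$ the expected number of probes at $n=n_i$ is $\Omega(\eps_i\log k_i)$, which eventually exceeds $a_{n_i}$.
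\end{proof}

\end{document}
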